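# A short proof of soliton resolution for the radial energy-critical heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Aryan's theorem that, in every dimension $D\ge3$, a radial solution of the energy-critical heat equation that is bounded in the energy space resolves continuously in time into decoupled ground states. One integration by parts shows that $|x|\,\partial_tu$ tends to zero in $L^2$ on the parabolic ball along all times, not only along a sequence. In the variable $\log|x|$, the solution then approximately solves an autonomous ODE. The scales of the bubbles are the points where it crosses a fixed level.

## 1. Introduction

Let $D\ge3$ and put
$$a=\frac{D-2}{2},\qquad p=\frac{D+2}{D-2},\qquad f(u)=|u|^{p-1}u,\qquad r=|x|.$$
Note that $a(p-1)=2$. We consider real radial solutions on $\mathbb R^D$ of
$$u_t=\Delta u+f(u).\tag{1}$$

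Integrals over $\mathbb R^D$ are normalized so that the radial measure is $r^{D-1}dr$, and $\|\cdot\|_2$ is the corresponding $L^2$ norm. Set
$$\|v\|_{\mathcal E(A)}^2=\int_A\Big(|\nabla v|^2+\frac{v^2}{r^2}\Big),\qquad \|v\|_{\mathcal E}=\|v\|_{\mathcal E(\mathbb R^D)}.$$
The energy space $\mathcal E$ consists of the radial functions with $\|v\|_{\mathcal E}<\infty$. By Hardy's inequality, it is the radial part of $\dot H^1(\mathbb R^D)$. The ground state and its rescalings,
$$W(r)=\Big(1+\frac{r^2}{D(D-2)}\Big)^{-a},\qquad W_\lambda(r)=\lambda^{-a}W(r/\lambda),$$
are stationary solutions of (1).

**Theorem (soliton resolution).** *Let $u$ be the solution of (1) with data $u_0\in\mathcal E$ and maximal existence time $T\in(0,\infty]$. Suppose that $\limsup_{t\to T}\|u(t)\|_{\mathcal E}<\infty$. Put*
$$\rho(t)=\sqrt t\quad\text{if }T=\infty,\qquad \rho(t)=\sqrt{T-t}\quad\text{if }T<\infty.$$
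*Then there are a time $T_0\in(0,T)$, a function $u^*\in\mathcal E$, an integer $N\ge0$, signs $\iota_1,\dots,\iota_N\in\{\pm1\}$ and continuous functions $\lambda_1,\dots,\lambda_N:[T_0,T)\to(0,\infty)$ such that, with $\lambda_{N+1}=\rho$,*
$$\Big\|u(t)-u^*-\sum_{j=1}^N\iota_jW_{\lambda_j(t)}\Big\|_{\mathcal E}+\sum_{j=1}^N\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\longrightarrow0\qquad\text{as }t\to T.\tag{2}$$
*If $T=\infty$, then $u^*=0$. If $T<\infty$, then $N\ge1$.*

### Previous work

The theorem is due to Aryan [1, Theorem 1.1]. His proof follows the scheme of Jendrej and Lawrie [7] for the equivariant harmonic map heat flow. It first obtains the decomposition along one sequence of times, using Lawrie's sequential compactness theorem [10], localized energy inequalities and $\varepsilon$-regularity. It then passes to all times by modulation analysis near multi-bubbles and an argument with minimal collision intervals. Finer classifications of the dynamics are given in [8, 9].

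A second approach needs no symmetry. Ishiwata [6] obtained a decomposition of global solutions with a remainder that vanishes in $L^{p+1}$. Aryan [2] proved a decomposition with remainder vanishing in $\dot H^1$, along a subsequence of any sequence $t_n\to T$. That proof starts from a profile decomposition and treats the remainder in two ways:

- For $D\ge5$, it bounds a negative Sobolev norm of $u_t(t)$ by the energy dissipated after time $t$.
- For $D=3,4$, it uses the countability of the set of stationary energies, a connectedness argument, and comparison with a Palais–Smale sequence.

As noted in [2], this does not produce continuous scales.

### What is new

The contribution of this paper is the proof, which rests on two observations.

1. **A weighted estimate at every time.** In all dimensions $D\ge3$, with no smallness assumption,
$$\int\min(r,\ell)^2\,u_t(t)^2\le C\int_{t-\ell^2/2}^{t}\|u_t(\tau)\|_2^2\,d\tau\qquad(0<\ell^2<2t).\tag{3}$$
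This controls all scales below $\ell$ at once. There is therefore no need to select good times and then propagate information from them.

2. **Explicit scales.** For $t$ near $T$, the $\lambda_j(t)$ can be taken to be exactly the radii in $(0,\rho(t))$ at which $r^a|u(t,r)|$ increases through the value $W(1)$. The continuity of the scales, and the constancy of their number and signs, follow from transversality.

Bounding $u_t$ at a fixed time by the dissipation is also the idea behind the case $D\ge5$ of [2]. Energy estimates for the time-differentiated equation are classical; see, for example, [12]. The point here is that the weight $r^2$ exactly compensates the potential in that equation. Section 5 is a one-dimensional, continuous-parameter version of the bubbling analysis of Struwe [11], and we prove it directly.

The only external inputs are the local Cauchy theory and interior parabolic regularity. We use no profile decomposition, sequential bubbling theorem, $\varepsilon$-regularity, spectral theory, modulation or collision intervals, and no case distinction on the dimension. Radial symmetry is essential, so we do not recover the nonradial results of [2].

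## 2. Preliminaries

**Local theory.** We use the following standard facts [3, 4, 13]. The existence statement, (F2) and (F3) are collected in this form in [5, Propositions 2.1 and 2.2].

- **(F1)** Each $u_0\in\mathcal E$ has a unique maximal mild solution $u\in C([0,T_+(u_0));\mathcal E)$, with $T_+(u_0)>0$. It is classical for $t>0$.
- **(F2)** The map $T_+:\mathcal E\to(0,\infty]$ is lower semicontinuous.
- **(F3)** With $E(v)=\int\big(\frac12|\nabla v|^2-\frac1{p+1}|v|^{p+1}\big)$, we have
$$E(u(t_1))-E(u(t_2))=\int_{t_1}^{t_2}\|u_t\|_2^2\,dt\qquad(0<t_1<t_2<T_+).$$

The function $f'$ is locally Hölder continuous. Interior Schauder estimates, applied to difference quotients in time, therefore show that $v=u_t$ is a classical solution of
$$v_t=\Delta v+p|u|^{p-1}v\qquad(t>0).\tag{4}$$

**The Emden–Fowler variable.** For a radial function $v$, let $\tilde v(s)=e^{as}v(e^s)$ for $s\in\mathbb R$. Primes denote $s$-derivatives. With $r=e^s$, direct computation gives
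$$\|v\|_{\mathcal E}^2=\int_{\mathbb R}\big((\tilde v'-a\tilde v)^2+\tilde v^2\big)\,ds,\qquad \tilde v''-a^2\tilde v+f(\tilde v)=r^{a+2}\big(\Delta v+f(v)\big).$$
Thus $v\mapsto\tilde v$ is an isomorphism from $\mathcal E$ onto $H^1(\mathbb R)$, and for $v\in C^2$,
$$\|\tilde v''-a^2\tilde v+f(\tilde v)\|_{L^2(\mathbb R)}=\|r(\Delta v+f(v))\|_2.\tag{5}$$
The embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$ gives the radial Sobolev inequality $r^a|v|\le C\|v\|_{\mathcal E}$.

**Standing assumptions.** From now on $u$ is as in the theorem, and limits are taken as $t\to T$ unless stated otherwise. By (F1), $M=\sup_{0\le t<T}\|u(t)\|_{\mathcal E}$ is finite. Outside Section 5, constants $C$ depend only on $D$ and $M$.

The radial Sobolev inequality gives
$$|u|^{p-1}\le Cr^{-2}.\tag{6}$$
In particular $|E(u(t))|\le C$. By (F3), for $0<t<T$,
$$\delta(t):=\int_t^T\|u_t(\tau)\|_2^2\,d\tau<\infty,\qquad\text{and}\qquad\delta(t)\to0.\tag{7}$$

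Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

## 3. The weighted estimate

**Lemma 1.** *Estimate (3) holds. In particular,*
$$\|\min(r,\rho(t))\,u_t(t)\|_2\to0.$$

*Proof.* Fix $\ell,R>0$ and let $\phi=\min\big(r,\ell,(R-r)_+\big)$. This function is Lipschitz, compactly supported and independent of time. It satisfies $|\nabla\phi|\le1$ and $0\le\phi\le r$.

Let $v=u_t$. Multiply (4) by $\phi^2v$, integrate by parts, and use (6):
$$\frac12\frac{d}{dt}\int\phi^2v^2=-\int|\nabla(\phi v)|^2+\int\big(|\nabla\phi|^2+p|u|^{p-1}\phi^2\big)v^2\le C\|v\|_2^2.$$
Integrating from $\tau$ to $t$ and letting $R\to\infty$ gives
$$\int\min(r,\ell)^2v(t)^2\le\ell^2\|v(\tau)\|_2^2+C\int_\tau^t\|v(t')\|_2^2\,dt'.$$
Averaging over $\tau\in[t-\ell^2/2,t]$ proves (3).

For $t$ near $T$, take $\ell=\rho(t)$. The right side of (3) is at most $C\delta(t-\rho(t)^2/2)$. This tends to zero by (7), because $t-\rho(t)^2/2\to T$. ∎

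## 4. Removing the exterior region

We write $\rho$ for $\rho(t)$.

**Lemma 2.** *There is $u^*\in\mathcal E$, with $u^*=0$ if $T=\infty$, such that $\|u(t)-u^*\|_{\mathcal E(r>\rho)}\to0$.*

*Proof.* We first find $b\in\mathcal E$ such that $y(t)=u(t)-b$ satisfies
$$\|y(t)\|_2=o(\rho).\tag{8}$$
By Cauchy–Schwarz,
$$\|u(t)-u(\tau)\|_2^2\le(t-\tau)\,\delta(\tau)\qquad(0<\tau<t<T).$$

- If $T=\infty$, take $b=u(1)$. For each fixed $\tau>1$ we get $\limsup_{t\to\infty}\|y(t)\|_2^2/t\le\delta(\tau)$. Letting $\tau\to\infty$ gives (8).
- If $T<\infty$, then $u(t)-u(T/2)$ is Cauchy in $L^2$ as $t\to T$. Hence there is $b$ with $\|u(t)-b\|_2^2\le\rho^2\delta(t)$, which gives (8). Since $u$ is bounded in $\mathcal E$, we have $b\in\mathcal E$ and $y(t)\rightharpoonup0$ in $\mathcal E$.

Let $\psi=1-\chi(2r/\rho)$. It vanishes for $r\le\rho/2$ and equals $1$ for $r\ge\rho$. For $r\ge\rho/2$, equations (1) and (6) give
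$$|\Delta u|\le\frac C\rho\Big(\min(r,\rho)|u_t|+\frac{|u|}r\Big).$$
Also $|\nabla\psi|\le C/\rho$. By Lemma 1, $\|\operatorname{div}(\psi\nabla u)\|_2\le C/\rho$ for $t$ near $T$. Since $y(t)\in H^1(\mathbb R^D)$, we may integrate by parts and use (8):
$$\Big|\int\psi\nabla u\cdot\nabla y\Big|\le\frac C\rho\|y\|_2\to0.$$

We also have $\int\psi\nabla b\cdot\nabla y\to0$. Indeed, if $T=\infty$, then $\psi\nabla b\to0$ in $L^2$ and $\nabla y$ is bounded in $L^2$. If $T<\infty$, then $\psi\nabla b\to\nabla b$ in $L^2$ and $\nabla y\rightharpoonup0$.

Subtracting the two limits gives $\int\psi|\nabla y|^2\to0$. Therefore
$$\|y\|_{\mathcal E(r>\rho)}^2\le\int\psi|\nabla y|^2+\rho^{-2}\|y\|_2^2\to0.$$
If $T<\infty$, take $u^*=b$. If $T=\infty$, then $\|b\|_{\mathcal E(r>\rho)}\to0$, so we may take $u^*=0$. ∎

**Corollary 3.** *Let $\zeta=\chi(r/\rho)$ and $z(t)=\zeta u(t)$. Then*
$$\|u(t)-u^*-z(t)\|_{\mathcal E}\to0\qquad\text{and}\qquad\|r(\Delta z+f(z))\|_2\to0.$$

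*Proof.* We have $r|\nabla\zeta|+r^2|\Delta\zeta|\le C$. Moreover $\|u^*\|_{\mathcal E(r<2\rho)}\to0$, because either $u^*=0$ or $\rho\to0$. The first claim now follows from Lemma 2 and the identity
$$u-u^*-z=(1-\zeta)(u-u^*)-\zeta u^*.$$

For the second claim, (1) gives
$$\Delta z+f(z)=\zeta u_t+\big[2\nabla\zeta\cdot\nabla u+u\Delta\zeta+(\zeta^p-\zeta)f(u)\big].$$
The bracket is supported in $\rho\le r\le2\rho$. By (6), its absolute value is at most $C(|\nabla u|/r+|u|/r^2)$. Hence
$$\|r(\Delta z+f(z))\|_2\le2\|\min(r,\rho)u_t\|_2+C\|u-u^*\|_{\mathcal E(r>\rho)}+C\|u^*\|_{\mathcal E(r<2\rho)}.$$
All three terms tend to zero, the first two by Lemmas 1 and 2. ∎

## 5. Approximate solutions of an ODE

In this section all function spaces are over $\mathbb R$. Let $K=D(D-2)>1$ and
$$Q(s)=\widetilde W(s)=(e^{-s}+e^s/K)^{-a},\qquad\kappa=Q(0)=W(1).$$
The function $Q$ is positive, decays exponentially, and solves
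$$q''-a^2q+f(q)=0.\tag{9}$$

The only $H^2$ solutions of (9) are $0$ and $\pm Q(\cdot-\sigma)$ with $\sigma\in\mathbb R$. To see this, note that the conserved quantity $q'^2-a^2q^2+\frac2{p+1}|q|^{p+1}$ must vanish. If $q\ne0$, then at a maximum point of $|q|$ we have $q'=0$ and $|q|^{p-1}=a^2(p+1)/2$. By ODE uniqueness, this determines $q$ up to sign and translation.

The explicit formula also shows that
$$Q(s)=\kappa\iff s\in\{0,\log K\},\qquad Q'(0)>0>Q'(\log K).\tag{10}$$

**Proposition 4.** *Let $w\in C((0,T);H^2)$ be bounded in $H^1$, and suppose that*
$$h(t):=w''-a^2w+f(w)\to0\quad\text{in }L^2.$$
*Then there are $T_0\in(0,T)$, an integer $N\ge0$, signs $\iota_j$ and continuous functions $s_1<\dots<s_N$ on $[T_0,T)$ such that $s_{j+1}-s_j\to\infty$ for $1\le j<N$, and*
$$\gamma(t):=w(t)-\sum_{j=1}^N\iota_jQ(\cdot-s_j(t))\to0\quad\text{in }H^1.$$

*Proof.* Since $w''=a^2w-f(w)+h$, the function $w(t)$ is bounded in $H^2$ for $t$ near $T$. On bounded intervals, $H^2$ embeds compactly in $C^1$. Any $C^1_{\rm loc}$ limit of translates of $w(t)$ as $t\to T$ lies in $H^2$ and solves (9). This proves the following property.

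> **(C)** For any $t_n\to T$ and $\sigma_n\in\mathbb R$, a subsequence of $w(t_n,\sigma_n+\cdot)$ converges in $C^1_{\rm loc}$ to $0$ or to a translate of $\pm Q$.

*Step 1: definition of the $s_j$.* Call $s$ a *crossing* at time $t$ if $|w(t,s)|=\kappa$. Call it an *up-crossing* if, in addition, $ww'>0$ there.

There is $T_0$ such that $w'\ne0$ at every crossing with $t\ge T_0$. Otherwise (C) would give a point at which $Q=\kappa$ and $Q'=0$, contrary to (10). For each $t\ge T_0$ the crossings are therefore isolated. Since $w(t,s)\to0$ as $|s|\to\infty$, they form a compact set, so there are finitely many.

Fix $t_1\in[T_0,T)$. Surround the crossings at time $t_1$ by disjoint, arbitrarily short open intervals on whose closures $w(t_1)w'(t_1)\ne0$. Outside these intervals, $|w(t_1)|$ stays a positive distance from $\kappa$. As $t\to t_1$, both $w(t)\to w(t_1)$ and $w'(t)\to w'(t_1)$ uniformly on $\mathbb R$. So for $t$ near $t_1$, each interval contains exactly one crossing, with unchanged signs of $w$ and $w'$, and there are no other crossings.

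Since $[T_0,T)$ is connected, the number $N$ of up-crossings is constant. Their positions $s_1(t)<\dots<s_N(t)$ are continuous, and the signs $\iota_j=\operatorname{sign}w(t,s_j(t))$ are constant.

*Step 2: each up-crossing carries its own bubble.* Any limit $q$ given by (C) with $\sigma_n=s_j(t_n)$ satisfies $\iota_jq(0)=\kappa$ and $\iota_jq'(0)\ge0$. By (10), $q=\iota_jQ$. Hence
$$w(t,s_j(t)+\cdot)\to\iota_jQ\quad\text{in }C^1_{\rm loc}.\tag{11}$$

Suppose that $s_{j+1}(t_n)-s_j(t_n)\to d<\infty$ for some $t_n\to T$. Then (11) gives $\iota_{j+1}Q=\iota_jQ(\cdot+d)$, so $\iota_{j+1}=\iota_j$ and $d=0$. By Rolle's theorem, $w'(t_n)$ vanishes somewhere between $s_j(t_n)$ and $s_{j+1}(t_n)$. Then (11) gives $Q'(0)=0$, contrary to (10). Thus $s_{j+1}-s_j\to\infty$.

*Step 3: $\gamma\to0$ uniformly.* Suppose that $|\gamma(t_n,\sigma_n)|\ge\varepsilon>0$ with $t_n\to T$. By Step 2, $\gamma(t,s_j(t)+\cdot)\to0$ locally uniformly for every $j$. So
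$$|\sigma_n-s_j(t_n)|\to\infty\quad\text{for every }j,$$
and consequently $\liminf|w(t_n,\sigma_n)|\ge\varepsilon$.

By (C), a subsequence of $w(t_n,\sigma_n+\cdot)$ converges in $C^1_{\rm loc}$ to some $\pm Q(\cdot-\sigma)$. Since $Q(0)=\kappa$ and $Q'(0)>0$, the function $w(t_n)$ has an up-crossing at $\sigma_n+\sigma+o(1)$. For large $n$ this is none of the $s_j(t_n)$, which contradicts their definition.

*Step 4: $\gamma\to0$ in $H^1$.* Write $Q_j=Q(\cdot-s_j(t))$. Then
$$-\gamma''+a^2\gamma=f(w)-\sum_j\iota_jQ_j^p-h,\qquad|f(w)|\le C\Big(|\gamma|^p+\sum_jQ_j^p\Big),$$
where $C$ depends only on $p$ and $N$. Multiplying by $\gamma$ and integrating gives
$$\int_{\mathbb R}(\gamma'^2+a^2\gamma^2)\,ds\le C\|\gamma\|_{L^\infty}^{p-1}\|\gamma\|_{L^2}^2+C\|\gamma\|_{L^\infty}\int_{\mathbb R}Q^p\,ds+\|h\|_{L^2}\|\gamma\|_{L^2}.$$
The function $\gamma$ is bounded in $L^2$. So the right side tends to zero, by Step 3 and the hypothesis on $h$. ∎

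## 6. Proof of the theorem

Take $u^*$ from Lemma 2 and $z$ from Corollary 3, and set $w(t,s)=e^{as}z(t,e^s)$.

*The hypotheses of Proposition 4 hold.* Since $u$ is classical, $w$, $w'$ and $w''$ are continuous in $(t,s)$. They vanish for $s\ge\log(2\rho(t))$ and are $O(e^{as})$, locally uniformly in $t\in(0,T)$. Dominated convergence gives $w\in C((0,T);H^2(\mathbb R))$. Next, $w$ is bounded in $H^1(\mathbb R)$ because $z$ is bounded in $\mathcal E$. Finally, $h\to0$ in $L^2(\mathbb R)$ by (5) and Corollary 3.

*The decomposition.* Apply Proposition 4 and put $\lambda_j=e^{s_j}$. Since $\widetilde{W_\lambda}=Q(\cdot-\log\lambda)$, we obtain
$$\Big\|z(t)-\sum_{j=1}^N\iota_jW_{\lambda_j(t)}\Big\|_{\mathcal E}\to0,\qquad\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\to0\quad(1\le j<N).$$
By Corollary 3, we may replace $z(t)$ here by $u(t)-u^*$.

*The largest scale.* Suppose that $N\ge1$ and that $\lambda_N(t_n)\ge c\rho(t_n)$ for some $c>0$ and $t_n\to T$. Put $A=\log(2/c)$. Since $z$ vanishes for $r\ge2\rho$, we have $w(t_n,s_N(t_n)+A)=0$. But by (11) this quantity tends to $\iota_NQ(A)\ne0$. Hence $\lambda_N/\rho\to0$, and (2) is proved.

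*The last two assertions.* If $T=\infty$, then $u^*=0$ by Lemma 2. If $T<\infty$ and $N=0$, then (2) says that $u(t)\to u^*$ in $\mathcal E$. By (F1) and (F2),
$$0<T_+(u^*)\le\liminf_{t\to T}T_+(u(t))=\lim_{t\to T}(T-t)=0,$$
which is impossible. So $N\ge1$ when $T<\infty$. ∎

The description of the scales given in the introduction also follows. For $t$ near $T$, all the $\lambda_j(t)$ lie in $(0,\rho(t))$, where $z=u$. By Step 1, they are exactly the radii in that interval at which $r^a|u(t,r)|$ increases through $W(1)$, and $\iota_j=\operatorname{sign}u(t,\lambda_j(t))$.
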